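\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{mainthm}{Structure Theorem for Sets of Lengths}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\Len{\mathsf{L}}
\newcommand\MaxL{\mathsf{M}}
\newcommand\MinL{\mathsf{m}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\cone{cone}

\begin{document}

\title[An optimal structure theorem for sets of length]{An optimal structure theorem for sets of length \\ in finitely generated monoids}
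\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a finitely generated monoid, every length set is periodic outside of two end segments of bounded size. We determine the optimal constants in this structure theorem in terms of the normalized volume $V$ of the convex hull of the generators. Measured in units of the minimum distance, consecutive lengths differ by at most $V$, the period is at most $V$, and each end segment has size at most $(V-1)(V-2)$. These bounds hold for every element, they involve neither the rank nor the number of generators, and each is attained for every $V \ge 3$. The proof rests on a matching theorem for optimal factorizations, which also bounds conductors and integer programming gaps in every rank.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
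%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $S = \langle n_1, \ldots, n_k \rangle$ be a finitely generated, commutative, cancellative monoid with no nonzero units. The generators are distinct and nonzero, but they need not form a minimal generating set, and the group $G$ they generate may have torsion. Numerical semigroups and pointed affine semigroups are the basic examples. We write $\NN = \ZZ_{\ge 0}$.

A \emph{factorization} of $n \in S$ is a vector $x \in \NN^k$ with $n = x_1n_1 + \cdots + x_kn_k$, and its \emph{length} is $|x| = x_1 + \cdots + x_k$. The lengths of the factorizations of $n$ form a finite set $\Len(n)$, the \emph{length set} of $n$, with extreme values
\[
\MinL(n) = \min \Len(n) \qquad \text{and} \qquad \MaxL(n) = \max \Len(n).
\]
To exclude a trivial case, we assume that some length set has at least two elements.

The fundamental result on length sets was proved by Geroldinger for rings of algebraic integers~\cite{geroldinger} and later extended to many other monoids; see~\cite{monthly} for a survey. For finitely generated monoids it is \cite[Theorem~4.4.11]{nonuniq}, where it is phrased in terms of almost arithmetical multiprogressions. After an adjustment of the constants, it reads as follows.

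\begin{mainthm}
There are constants $p_0$ and $t_0$, depending on $S$, such that for each $n \in S$, some integer $p \in [1,p_0]$ satisfies
\[
(\Len(n) + p\ZZ) \cap [\MinL(n) + t_0, \, \MaxL(n) - t_0] \subseteq \Len(n).
\]
\end{mainthm}

Schmid's realization theorem~\cite{schmid} shows that the shape of this statement cannot be improved, which leaves the problem of finding the constants. Moskowitz and O'Neill~\cite{mo} solved it for large elements of numerical semigroups, by locating the missing lengths among the gaps of two auxiliary numerical semigroups. This description is specific to rank one. In higher rank, different elements have different periods, and the auxiliary semigroups can have infinitely many gaps.

We find the best possible constants for all finitely generated monoids, in terms of two invariants. Let $G_0 \subseteq G$ be generated by the differences $n_i - n_j$, and let $d = [G : G_0]$. This is the greatest common divisor of all differences between two lengths of the same element, and also the least positive such difference. Let $V$ be the volume of $\conv(n_1, \ldots, n_k) \subseteq G \otimes \RR$, normalized so that a full-dimensional simplex spanned by generators has volume equal to the index in $G_0$ of the subgroup generated by its edges. For instance, $dV$ is $r!$ times the Euclidean volume when $G = \ZZ^r$, and $dV = n_k - n_1$ for a numerical semigroup with coprime generators $n_1 < \cdots < n_k$.

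Our main result is Theorem~\ref{t:structure}. It states that for \textbf{every} $n \in S$, consecutive elements of $\Len(n)$ differ by at most $dV$, and that the structure theorem holds with
\[
p_0 = dV \qquad \text{and} \qquad t_0 = d(V-1)(V-2).
\]
None of these three bounds can be lowered for any $V \ge 3$ (Proposition~\ref{p:sharp}). The two extreme behaviors can already be seen when $V = 4$.

\begin{example}\label{e:intro}
The monoids
\begin{align*}
S &= \langle (1,0,0), (1,0,1), (0,2,1), (0,3,2) \rangle \subseteq \ZZ^2 \times \ZZ/4\ZZ, \\
S' &= \langle (1,0,0), (1,9,-6), (1,12,-8), (0,1,0), (0,0,1) \rangle \subseteq \ZZ^3
\end{align*}
both have $d = 1$ and $V = 4$. In $S$, the length sets
\[
\Len(24n_4) = \{24, 28, 32, 36\}, \qquad
\Len(n_1 + 24n_4) = \{25, 26, 29, 30, 33, 34, 37\}
\]
have the largest permitted period. In $S'$, we have
\[
\Len\big((5,60,0)\big) = \{45, 46, \ldots, 59\} \cup \{61, 62, 65\}.
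\]
The missing length $60$ is as far from the maximum as $t_0 = 6$ permits.
\end{example}

Length sets are closely tied to iterated sumsets, as $\ell \in \Len(n)$ exactly when $n$ lies in the $\ell$-fold sumset of the generators. The structure of these sumsets for large $\ell$ is described in~\cite{nathanson} in rank one, and effectively in~\cite{gsw,gsmw} in higher rank. The bounds in the latter papers grow with the rank and with the number of generators or vertices. The known estimates for trades between factorizations~\cite[Lemma~4.6]{equations} and for the distance between real and integral factorizations~\cite{cgst} also carry a factor that grows with the number of generators. The main difficulty is to remove all such factors. We do so by degenerating a characteristic polynomial to a product of linear forms whose coefficients are all nonnegative, so that no cancellation can occur.

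Section~\ref{sec:matching} contains this argument (Theorem~\ref{t:matching}), along with an extension to every rank of Schur's bound on the Frobenius number. In Section~\ref{sec:lengths}, we bound the distance between consecutive lengths and locate $\MinL(n)$ and $\MaxL(n)$ (Theorem~\ref{t:lengths}). The structure theorem and its optimality are proved in Section~\ref{sec:structure}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A matching theorem for optimal factorizations}
\label{sec:matching}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a numerical semigroup, an element of the Ap\'ery set of $n_1$ is a sum of fewer than $n_1$ generators, by the pigeonhole principle modulo $n_1$. This section provides a substitute for that argument when the generators span an arbitrary polytope. We work with generators of equal degree.

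\begin{notation}\label{n:graded}
Let $\Gamma$ be an abelian group of rank $s \ge 2$ with a homomorphism $\deg: \Gamma \to \ZZ$, generated by a finite set $B$ of elements of degree $1$. Convex notions refer to images in $\Gamma_\RR = \Gamma \otimes \RR$. (Distinct elements of $B$ can have the same image if $\Gamma$ has torsion.) Let $P = \conv(B)$ and $C = \cone(B)$.

A \emph{simplex} is an $s$-element subset $\sigma \subseteq B$ that spans $\Gamma_\RR$. We normalize volume on the hyperplane $\deg = 1$ so that $\conv(\sigma)$ has volume
\[
\vol(\sigma) = [\Gamma : \ZZ\sigma],
\]
and let $V$ be the volume of $P$. For $x \in \RR^B$, write $|x| = \sum_b x_b$ and $\pi(x) = \sum_b x_b b$. The latter sum is taken in $\Gamma$ if $x$ is integral, unless we specify $\Gamma_\RR$.
\end{notation}

\begin{defn}\label{d:costs}
Fix $h \in \ZZ^B$. A vector $x \in \NN^B$ is \emph{$h$-optimal} if $h \cdot x \le h \cdot x'$ for every $x' \in \NN^B$ with $\pi(x') = \pi(x)$. For a simplex $\sigma$, let $\varphi_\sigma$ be the linear form on $\Gamma_\RR$ with $\varphi_\sigma(b) = h_b$ for $b \in \sigma$. The \emph{reduced cost} $c_\sigma \in \RR^B$ is given by
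\[
c_\sigma(b) = h_b - \varphi_\sigma(b).
\]
We call $h$ \emph{generic} if $c_\sigma(b) \ne 0$ for every simplex $\sigma$ and every $b \notin \sigma$. In this case, let $\mathcal T_h$ be the set of simplices $\sigma$ with $c_\sigma(b) > 0$ for all $b \notin \sigma$.
\end{defn}

The simplices in $\mathcal T_h$ form a triangulation of $P$, the regular triangulation induced by $h$ \cite[Chapter~8]{gbcp}. In particular, their volumes sum to $V$. Note that if $x$ is $h$-optimal, then so is every $u \in \NN^B$ with $u \le x$. Note also that
\begin{equation}\label{eq:reduced}
h \cdot x - h \cdot x' = c_\sigma \cdot x - c_\sigma \cdot x'
\qquad \text{whenever $\pi(x) = \pi(x')$ in $\Gamma_\RR$.}
\end{equation}

\begin{thm}\label{t:matching}
If $h \in \ZZ^B$ is generic, then each $x \in \NN^B$ satisfies at least one of the following.
\begin{enumerate}[\rm(a)]
\item Some $u \in \NN^B$ with $u \le x$ and $|u| = V$ is not $h$-optimal.
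\item There is a nonempty set $\mathcal S \subseteq \mathcal T_h$ with
\[
\sum_{b \notin \bigcap \mathcal S} x_b < \sum_{\sigma \in \mathcal S} \vol(\sigma).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Write $\chi^y$, for $y \in \Gamma$, for the basis elements of the group algebra $\CC[\Gamma]$. Let $R$ be the $\CC[\tau]$-subalgebra of $\CC[\Gamma][\tau, \tau^{-1}]$ generated by the elements $X_b = \tau^{h_b}\chi^b$, graded by $\deg X_b = 1$ and $\deg \tau = 0$. The ring $\overline R = R/\tau R$ has a $\CC$-basis indexed by $\NN B$. In $\overline R$, the monomial $X^u$ equals the basis element indexed by $\pi(u)$ if $u$ is $h$-optimal, and is zero otherwise. We claim that
\begin{equation}\label{eq:product}
\prod_{\sigma \in \mathcal T_h} \bigg( \sum_{b \notin \sigma} c_\sigma(b) X_b \bigg)^{\vol(\sigma)} = 0
\qquad \text{in $\overline R$.}
\end{equation}

The theorem follows from this claim. Indeed, all coefficients in~\eqref{eq:product} are positive, so every monomial in the expansion of the product is zero in $\overline R$. Regard $x$ as a multiset of $|x|$ factors. Create $\vol(\sigma)$ slots for each $\sigma \in \mathcal T_h$, and let such a slot accept any factor that is not in $\sigma$. If the $V$ slots can be filled by distinct factors, then these factors form a vector $u$ as in~(a). If not, Hall's marriage theorem gives a set of slots that accept fewer factors than there are slots in the set. The simplices of these slots satisfy~(b).

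We prove~\eqref{eq:product} in three steps. Let $\theta_1, \ldots, \theta_s \in R$ be the coordinates of the vector $\theta = \sum_b X_b b$ in a basis of $\Gamma_\RR$, and let $\lambda = \sum_b h_b X_b$. The linear forms in~\eqref{eq:product} are then
\[
\sum_{b \notin \sigma} c_\sigma(b) X_b = \lambda - \varphi_\sigma(\theta).
\]

\emph{Step 1: the components of $\overline R$.}
If $u \in \NN^B$ is supported on some $\sigma \in \mathcal T_h$, then by~\eqref{eq:reduced} it is the only $h$-optimal vector with sum $\pi(u)$. Hence the ideal $\mathfrak p_\sigma = (X_b : b \notin \sigma)$ is prime, and $\overline R/\mathfrak p_\sigma$ is the polynomial ring $\CC[X_\sigma] = \CC[X_b : b \in \sigma]$.

Suppose instead that $u$ is supported on no member of $\mathcal T_h$. Choose $\sigma \in \mathcal T_h$ with $\pi(u) \in \cone(\sigma)$. A positive multiple of $\pi(u)$ lies in $\NN\sigma$, while $c_\sigma \cdot u > 0$, so $X^u$ is nilpotent in $\overline R$. It follows that every prime of $\overline R$ contains some $\mathfrak p_\sigma$. Modulo $\mathfrak p_\sigma$, the elements $\theta_i$ form a basis of the linear forms in $\CC[X_\sigma]$. Consequently, $\overline R/(\theta_1, \ldots, \theta_s)$ has finite dimension over $\CC$.

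Let $E_\sigma = \overline R \otimes_{\CC[X_\sigma]} \CC(X_\sigma)$. Each $X_b$ with $b \notin \sigma$ is nilpotent in this ring, so $E_\sigma$ is the localization of $\overline R$ at $\mathfrak p_\sigma$, and its length is its dimension over $\CC(X_\sigma)$. Suppose $X^u$ and $X^{u'}$ are nonzero in $E_\sigma$ and $\pi(u) - \pi(u') \in \ZZ\sigma$. Then $\pi(u+v) = \pi(u'+v')$ for some $v, v' \in \NN^B$ supported on $\sigma$. The monomials $X^{u+v}$ and $X^{u'+v'}$ are both nonzero in $\overline R$, so they are equal. Thus $X^u$ and $X^{u'}$ are proportional over $\CC(X_\sigma)$. We conclude that $E_\sigma$ has length $m_\sigma \le [\Gamma : \ZZ\sigma] = \vol(\sigma)$.

\emph{Step 2: an equation for $\lambda$.}
Let $O = \CC[\tau]_{(\tau)}$ and $R' = R \otimes_{\CC[\tau]} O$. Let the polynomial ring $Q = O[Z_1, \ldots, Z_s]$ act on $R'$ by $Z_i \mapsto \theta_i$. By Step~1 and Nakayama's lemma, applied in each degree, $R'/(\theta_1, \ldots, \theta_s)$ vanishes in large degrees. Hence $R'$ is a finite $Q$-module.

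This module is torsion-free. To see this, write $\CC[\Gamma]$ as a product of Laurent polynomial rings in $s$ variables, one for each character of the torsion subgroup. The image of $R'$ in each corresponding factor of $\CC(\tau)[\Gamma]$ is a domain whose fraction field has transcendence degree $s$ over $\CC(\tau)$. This domain is finite over $Q$, so $Q$ injects into it. As $R'$ embeds in the product of these domains, it is torsion-free.

Let $f(Y)$ be the characteristic polynomial of multiplication by $\lambda$ on $R' \otimes_Q \operatorname{Frac}(Q)$. Its roots are integral over the normal domain $Q$, so $f \in Q[Y]$. The Cayley--Hamilton theorem and torsion-freeness give $f(\lambda) = 0$ in $R'$.

\emph{Step 3: reduction modulo $\tau$.}
The localization $Q_{(\tau)}$ is a discrete valuation ring with residue field $\CC(Z)$, and $R' \otimes_Q Q_{(\tau)}$ is free over it. Therefore $f \bmod \tau$ is the characteristic polynomial of $\lambda$ on the finite $\CC(Z)$-algebra $\overline R \otimes_{\CC[Z]} \CC(Z)$. By Step~1, this algebra is the product of the local rings $E_\sigma$, each of which has residue field $\CC(Z)$. Since $\lambda - \varphi_\sigma(\theta)$ is nilpotent in $E_\sigma$, we obtain
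\[
f(Y) \equiv \prod_{\sigma \in \mathcal T_h} \big(Y - \varphi_\sigma(Z)\big)^{m_\sigma} \pmod \tau.
\]
Now $f(\lambda) = 0$ and $m_\sigma \le \vol(\sigma)$ imply~\eqref{eq:product}.
\end{proof}

\begin{remark}\label{r:credit}
When $\mathcal T_h$ has a single simplex, Theorem~\ref{t:matching} is Gomory's pigeonhole bound~\cite{gomory}. Step~1 is the standard description of toric initial ideals \cite[Chapter~8]{gbcp}, and Step~3 is an instance of the degeneration of Chow forms studied in~\cite{ksz}. Characteristic polynomials are used to bound reduction numbers in~\cite{vasconcelos}, and products of prime powers with bounded total exponent appear in the effective Nullstellensatz~\cite{brownawell,kollar}. For an arbitrary choice of $\theta$ and $\lambda$, monomials can cancel in the resulting product. Our choice, which takes $B$ and $h$ themselves as coefficients, prevents this.
\end{remark}

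We now apply Theorem~\ref{t:matching} to Ap\'ery sets. The result is stated in terms of the facets of $P$.

\begin{notation}\label{n:facets}
For a facet $F$ of $P$, let $\nu_F : \Gamma \to \ZZ$ be the surjective homomorphism that vanishes on $F$ and is nonnegative on $P$. Let $V_F$ be the volume of $F$, normalized as in Notation~\ref{n:graded} with respect to the group $\ker \nu_F$, and let $\omega_F = V_F\nu_F$. For $z \in P$, the pyramid $\conv(F,z)$ has volume $\omega_F(z)$, so
\begin{equation}\label{eq:facetsum}
\sum_F \omega_F(z) = V.
\end{equation}
Both $V$ and $V_F$ are multiples of the order of the torsion subgroup of $\Gamma$.
\end{notation}

\begin{prop}\label{p:apery}
Let $H \subseteq B$, and suppose $y \in \NN B + \ZZ H$ but $y \notin \NN B$. There exist $a \in H$ and a nonempty set $\mathcal F$ of facets not containing $a$ such that, with
\[
\omega = \sum_{F \in \mathcal F} \omega_F, \qquad \alpha = \omega(a), \qquad \text{and} \qquad \beta = \max_{b \in B \setminus \{a\}} \omega(b),
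\]
we have $1 \le \alpha \le V$, $\beta \le V$, and
\[
\omega(y) < (\alpha - 1)(\beta - 1).
\]
If $a$ is a vertex of $P$ and $\beta = V$, then $\Gamma$ has torsion, $\alpha = V$, and $\mathcal F$ consists of all facets not containing $a$.
\end{prop}

\begin{proof}
Some element of $y + \NN H$ lies in $\NN B$. Adding elements of $H$ to $y$ one at a time, we find $a \in H$ and $w \in y + a + \NN H$ with $w \in \NN B$ and $w - a \notin \NN B$.

Choose a generic $h$ with $h_a$ so negative that $c_\sigma(a) < 0$ for every simplex $\sigma$ not containing $a$. Every $\sigma \in \mathcal T_h$ then contains $a$. No member of $\mathcal T_h$ can lie across the wall $\sigma \setminus \{a\}$ from $a$, so this wall lies in a facet $F_\sigma$ of $P$, and $a \notin F_\sigma$.

Let $x$ be $h$-optimal with $\pi(x) = w$, and note that $x_a = 0$. Take $\mathcal S$ as in Theorem~\ref{t:matching}(b), and let $\mathcal F = \{F_\sigma : \sigma \in \mathcal S\}$. The simplices in $\mathcal S$ have disjoint interiors and lie in the pyramids $\conv(F,a)$ for $F \in \mathcal F$, so their volumes sum to at most $\alpha$. The form $\omega$ vanishes on each factor of $x$ that lies in $\bigcap \mathcal S$, and there are at most $\alpha - 1$ other factors. Hence
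\[
\omega(y) \le \omega(w) - \alpha \le (\alpha - 1)\beta - \alpha = (\alpha-1)(\beta-1) - 1.
\]
The bounds $\alpha, \beta \le V$ follow from~\eqref{eq:facetsum}.

Finally, suppose $a$ is a vertex and $\omega(b) = V$ for some $b \ne a$. By~\eqref{eq:facetsum}, $b$ lies on every facet outside $\mathcal F$, and in particular on every facet through $a$. Thus $b - a$ is a nonzero torsion element and $\alpha = V$. Applying~\eqref{eq:facetsum} to $a$ now identifies $\mathcal F$.
\end{proof}

A first consequence concerns the conductor of an affine semigroup. In rank one it follows from Schur's bound~\cite{brauer}, and it is attained by the numerical semigroup $\langle V_0 - 1, V_0 \rangle$.

\begin{cor}\label{c:schur}
Suppose $G = \ZZ^r$, and let $V_0$ be $r!$ times the Euclidean volume of $\conv(0, n_1, \ldots, n_k)$. Then $S$ contains every lattice point of $\cone(S)$ whose lattice distance from each facet of $\cone(S)$ is at least $(V_0-1)(V_0-2)$.
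\end{cor}

\begin{proof}
Let $n$ be such a point, and let $B = \{(0,1), (n_1,1), \ldots, (n_k,1)\}$ and $\Gamma = \ZZ^r \times \ZZ$. The facets of $P$ through $(0,1)$ correspond to the facets of $\cone(S)$. So for large $\ell$, the element $y = (n,\ell)$ has $\nu_F(y) \ge (V_0-1)(V_0-2)$ for every facet $F$ of $P$. Let $H$ be the set of vertices of $P$. Each $b \in B$ has a positive multiple in $\NN H$, so $\NN B + \ZZ H = \Gamma$. If $y \notin \NN B$, then Proposition~\ref{p:apery} gives $\omega(y) < (V_0-1)(V_0-2)$, since $\Gamma$ is torsion-free. This is impossible, so $n \in S$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extremal and consecutive factorization lengths}
\label{sec:lengths}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The goal of this section is Theorem~\ref{t:lengths}. We deduce it from a statement about arbitrary weights: a factorization that can be improved by a large amount over the reals can be improved by a small amount over the integers.

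\begin{thm}\label{t:gap}
In Notation~\ref{n:graded}, let $h \in \ZZ^B$. Let $U$ be the volume of
\[
\widehat P = \conv\{(b, h_b) : b \in B\},
\]
normalized with respect to $\Gamma \times \ZZ$, and suppose $U > 0$. Let $x \in \NN^B$ and $x^* \in \RR_{\ge 0}^B$ satisfy $\pi(x) = \pi(x^*)$ in $\Gamma_\RR$ and $h \cdot x - h \cdot x^* \ge U$. Then there exists $x' \in \NN^B$ with $\pi(x') = \pi(x)$ and
\[
0 < h \cdot x - h \cdot x' \le U.
\]
\end{thm}

\begin{proof}
Throughout, $c_\sigma$ denotes the reduced cost for $h$. Let $\mathcal X$ be the finite set of $z \in \NN^B$ with $\pi(z) = \pi(x)$. Adding a large multiple of $h$ to a generic vector gives a generic $h'$ with two properties. First, $c_\sigma \ge 0$ for all $\sigma \in \mathcal T_{h'}$. Second, $h \cdot z < h \cdot z'$ implies $h' \cdot z < h' \cdot z'$ for $z, z' \in \mathcal X$. We may assume $x$ minimizes $h'$ among the vectors in $\mathcal X$ with the same value of $h$.

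The simplices of $\mathcal T_{h'}$ lift to nonoverlapping simplices in the boundary of $\widehat P$. For fixed $b \in B$, the pyramids over these with apex $(b,h_b)$ have disjoint interiors and volumes $\vol(\sigma)c_\sigma(b)$. Therefore
\begin{equation}\label{eq:pyramids}
\sum_{\sigma \in \mathcal T_{h'}} \vol(\sigma) c_\sigma(b) \le U.
\end{equation}

Apply Theorem~\ref{t:matching} to $h'$ and $x$. Suppose (b) holds, and let $m = \sum_{\sigma \in \mathcal S} \vol(\sigma)$. Each $c_\sigma$ with $\sigma \in \mathcal S$ vanishes on $\bigcap \mathcal S$, so \eqref{eq:reduced} and~\eqref{eq:pyramids} give
\[
mU \le m(h \cdot x - h \cdot x^*) \le \sum_{\sigma \in \mathcal S} \vol(\sigma)\, c_\sigma \cdot x \le (m-1)U,
\]
a contradiction. Hence (a) holds, and there are $u \le x$ and $u'$ in $\NN^B$ with $|u| = V$, $\pi(u') = \pi(u)$, and $h' \cdot u' < h' \cdot u$. Let $x' = x - u + u'$. The choices of $h'$ and $x$ force $h \cdot x' < h \cdot x$. Moreover,
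\[
V(h \cdot x - h \cdot x') = V(h \cdot u - h \cdot u') \le \sum_{\sigma \in \mathcal T_{h'}} \vol(\sigma)\, c_\sigma \cdot u \le VU,
\]
again by \eqref{eq:reduced} and~\eqref{eq:pyramids}.
\end{proof}

\begin{notation}\label{n:monoid}
For $S$, $G$, and $d$ as in Section~\ref{sec:intro}, let
\[
B_S = \{(n_1,1), \ldots, (n_k,1)\} \subseteq G \times \ZZ
\qquad \text{and} \qquad
\Gamma_S = \ZZ B_S,
\]
graded by the last coordinate. Thus $\ell \in \Len(n)$ if and only if $(n,\ell) \in \NN B_S$. The automorphism $(n,\ell) \mapsto (n - \ell n_1, \ell)$ of $G \times \ZZ$ carries $\Gamma_S$ to $G_0 \times \ZZ$. Hence $\Gamma_S$ has index $d$ and contains $(0,d)$, and the volume of $\conv(B_S)$ with respect to $\Gamma_S$ is the invariant $V$ from Section~\ref{sec:intro}.

A \emph{real factorization} of $n$ is a vector $x \in \RR_{\ge 0}^k$ with $\sum_i x_in_i = n$ in $G \otimes \RR$. Let $\MinL^*(n)$ and $\MaxL^*(n)$ be the least and greatest lengths of real factorizations of $n$.
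\end{notation}

\begin{thm}\label{t:lengths}
For every $n \in S$, consecutive elements of $\Len(n)$ differ by at most $dV$, and
\[
0 \le \MinL(n) - \MinL^*(n) < dV
\qquad \text{and} \qquad
0 \le \MaxL^*(n) - \MaxL(n) < dV.
\]
\end{thm}

\begin{proof}
Apply Theorem~\ref{t:gap} to $\Gamma = G \times \ZZ$ and $B = B_S \cup \{(0,1)\}$, with $h$ equal to $1$ on $B_S$ and $0$ on $(0,1)$. The polytope $\widehat P$ is a pyramid of height one over $\conv(B_S)$. As $\Gamma_S$ has index $d$ in $\Gamma$, its volume is $U = dV$.

A factorization and a real factorization of $n$ can be given the same degree by adding copies of $(0,1)$, and $h$ then records their lengths. So if $\ell \in \Len(n)$ and $\ell - \MinL^*(n) \ge dV$, then $\Len(n)$ meets $[\ell - dV, \ell - 1]$. This proves the first two claims. Replacing $h$ with $-h$ proves the third.
\end{proof}

\begin{remark}\label{r:delta}
For numerical semigroups, the bound on $\MinL(n)$ recovers the estimate $\MinL(n) \le n/n_k + (n_k - n_1)$ of \cite[Lemma~2.8]{mo}. The first claim of Theorem~\ref{t:lengths} says that the delta set of $S$, which collects all differences of consecutive lengths, has maximum at most $dV$. For $G = \ZZ^r$, the degree bound in \cite[Lemma~4.6]{equations} gives $(k-r)V_0$ instead, where $V_0 \ge dV$ is the volume in Corollary~\ref{c:schur}. Theorem~\ref{t:gap} also shows that the integer programming gap of $B$ and $h$, in the sense of~\cite{ipgap}, is at most $U$.
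\end{remark}

The description of missing lengths in~\cite{mo} also has a counterpart in every rank. For a numerical semigroup with $n_1 < \cdots < n_k$, the cases $i = 1$ and $i = k$ below involve the two auxiliary semigroups of that paper, up to sign.

\begin{cor}\label{c:missing}
Let $\ell \in \ZZ$, and suppose $n \in S$ has a real factorization $x$ of length $\ell$ with $x_i \ge V - 1$. Then
\[
\ell \in \Len(n)
\qquad \text{if and only if} \qquad
n - \ell n_i \in \langle n_1 - n_i, \ldots, n_k - n_i \rangle.
\]
\end{cor}

\begin{proof}
Let $y = (n,\ell)$ and $a = (n_i,1)$. The two conditions say that $y \in \NN B_S$ and that $y \in \NN B_S + \ZZ a$, respectively. If only the second held, Proposition~\ref{p:apery} would give $(V-1)\alpha \le \omega(y) < (\alpha-1)(V-1)$, which is impossible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The optimal structure theorem for finitely generated monoids}
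\label{sec:structure}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A length set is the intersection of $\NN B_S$ with a line. We first prove a structure theorem for arbitrary lines, then deduce Theorem~\ref{t:structure} and show that it is optimal. Given a segment, the idea is to find generators whose span contains its direction, and each of which can be subtracted many times from its inner points without leaving the cone. Inverting these generators makes the line periodic, and by Proposition~\ref{p:apery} it adds no new inner points.

\begin{prop}\label{p:lines}
In Notation~\ref{n:graded}, let $t = (V-1)(V-2)$. Suppose $e \in \Gamma$ has infinite order, $N \in \NN$, and both $y_0$ and $y_0 + Ne$ lie in $\NN B$. There is an integer $p \in [1,V]$ such that for every integer $j \in [t, N-t]$,
\[
y_0 + je \in \NN B + \ZZ pe
\qquad \text{implies} \qquad
y_0 + je \in \NN B.
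\]
\end{prop}

\begin{proof}
We may assume $N \ge 1$. Let $I \subseteq C$ be the segment from $y_0$ to $y_0 + Ne$, and measure distance along $I$ in units of $e$. Choose one element of $B$ over each vertex of $P$, and consider only simplices formed from the chosen elements. For such a simplex $\sigma$, let $N_\sigma$ be the length of $I \cap \cone(\sigma)$, and let $p_\sigma \le \vol(\sigma)$ be the order of $e$ in $\Gamma/\ZZ\sigma$. Define $K$ by
\[
\frac{N}{K} = \max_\sigma \frac{N_\sigma}{p_\sigma}.
\]
If the cones over $\sigma_1, \ldots, \sigma_m$ cover $I$, then $N \le \sum_i N_{\sigma_i}$, and so
\begin{equation}\label{eq:cover}
K \le p_{\sigma_1} + \cdots + p_{\sigma_m}.
\end{equation}
Applying this to a triangulation of $P$ gives $K \le V$. Fix $\sigma$ attaining the maximum, let $p = p_\sigma$, and write
\[
pe = \sum_{a \in \sigma} g_a a \quad \text{with $g_a \in \ZZ$},
\qquad
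H = \{a \in \sigma : g_a \ne 0\}.
\]

Suppose, for a contradiction, that $y = y_0 + je$ lies in $\NN B + \ZZ pe$ but not in $\NN B$, where $t \le j \le N - t$. Then $y$ is not an endpoint of $I$, so its distance $D$ to the nearer endpoint satisfies $D \ge \max(t,1)$. Since $y \in \NN B + \ZZ H$, we may take $a \in H$, $\mathcal F$, $\omega$, $\alpha$, and $\beta$ as in Proposition~\ref{p:apery}.

The coefficient of $a$ in the basis $\sigma$ is nonnegative on $I \cap \cone(\sigma)$, and it changes by $N_\sigma|g_a|/p \ge N/K$ along this segment. Hence some $z \in I$ has $z - (N/K)a \in C$, and thus $\omega(z) \ge \alpha N/K$. The point $y$ is a convex combination of $z$ and an endpoint of $I$ in which $z$ has weight at least $D/N$. As $\omega \ge 0$ on $I$, we obtain
\begin{equation}\label{eq:squeeze}
\frac{\alpha D}{K} \le \omega(y) < (\alpha-1)(\beta-1).
\end{equation}
In particular, $\omega(y)$ is a positive integer less than $(V-1)^2$, so $V \ge 3$. If $\beta \le V - 1$, then $\alpha \le V$ gives
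\[
\frac{\alpha D}{K} \ge \frac{\alpha(V-1)}{V}(V-2) \ge (\alpha-1)(V-2) \ge (\alpha-1)(\beta-1),
\]
contradicting~\eqref{eq:squeeze}. This finishes the proof when $\Gamma$ is torsion-free.

It remains to consider $\beta = V$. By Proposition~\ref{p:apery}, the torsion subgroup of $\Gamma$ has order $q \ge 2$, we have $\alpha = V$, and $\mathcal F$ consists of all facets not containing $a$. Inequality~\eqref{eq:squeeze} becomes
\begin{equation}\label{eq:torsion}
\frac{VD}{K} \le \omega(y) \le V(V-2).
\end{equation}
If $\omega_F(e) \ne 0$ for some $F \in \mathcal F$, then $|\omega_F(e)| \ge q$. Since $y \pm De \in C$, this gives
\[
\omega(y) \ge qD \ge 2(V-1)(V-2) > V(V-2),
\]
contradicting~\eqref{eq:torsion}. So $\omega_F$ is constant on $I$ for each $F \in \mathcal F$.

Choose $F \in \mathcal F$ minimizing $\mu = \omega_F(y)/\omega_F(a)$. Every facet form is nonnegative on $I - \mu a$, and $\omega_F$ vanishes there, so $I \subseteq \cone(F,a)$. Triangulate $F$ using the chosen elements, with maximal faces $\rho_1, \ldots, \rho_m$. Since $e \in \ker \nu_F$, its order modulo $\ZZ\rho_i$ is at most $[\ker \nu_F : \ZZ\rho_i]$. Applying~\eqref{eq:cover} to the simplices $\rho_i \cup \{a\}$ yields
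\[
K \le V_F \le \omega_F(a) \le V.
\]
If $V_F = V$, then $P = \conv(F,a)$, so $\sigma \setminus \{a\} \subseteq F$. Then $\nu_F(e) = 0$ forces $g_a = 0$, contrary to $a \in H$. Hence $V_F < V$, and as both are multiples of $q$, we have $K \le V - 2$. Now $VD/K \ge V(V-1)$, which contradicts~\eqref{eq:torsion}.
\end{proof}

\begin{thm}\label{t:structure}
Let $S$, $d$, and $V$ be as in Section~\ref{sec:intro}, and let $t = (V-1)(V-2)$. For every $n \in S$, consecutive elements of $\Len(n)$ differ by at most $dV$, and there is an integer $p \in [1,V]$ such that
\[
(\Len(n) + pd\ZZ) \cap [\MinL(n) + dt, \, \MaxL(n) - dt] \subseteq \Len(n).
\]
\end{thm}

\begin{proof}
The first claim is part of Theorem~\ref{t:lengths}. For the second, apply Proposition~\ref{p:lines} to $B_S \subseteq \Gamma_S$ with
\[
e = (0,d), \qquad y_0 = (n, \MinL(n)), \qquad \text{and} \qquad N = \tfrac{1}{d}\big(\MaxL(n) - \MinL(n)\big).
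\]
Each $\ell$ in the intersection above has the form $\MinL(n) + jd$ with $t \le j \le N - t$, and $(n,\ell) = y_0 + je$ lies in $\NN B_S + \ZZ pe$. Hence $\ell \in \Len(n)$.
\end{proof}

We next extend Example~\ref{e:intro} to every volume. In both families below, the listed generators are the atoms of the monoid.

\begin{prop}\label{p:sharp}
Fix $V \ge 3$. Among monoids with $d = 1$ and volume $V$, the bounds in Theorem~\ref{t:structure} on consecutive lengths, on $p$, and on $t$ are each best possible.
\end{prop}

\begin{proof}
First, let
\[
S = \langle (1,0,0), (1,0,1), (0,2,1), (0,3,2) \rangle \subseteq G = \ZZ^2 \times \ZZ/V\ZZ.
\]
The relation $n_2 + 3n_3 = n_1 + 2n_4$ shows $d = 1$. The generators span a unimodular triangle modulo torsion, so the volume is $V$. A factorization of $2Nn_4$ uses $3j$ copies of $n_3$ and $2N - 2j$ copies of $n_4$, and the last coordinate requires $V \mid j$. Hence
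\[
\Len(2Nn_4) = \{2N + j : 0 \le j \le N \text{ and } V \mid j\}.
\]
Consecutive lengths differ by $V$, and for large $N$ no $p < V$ satisfies Theorem~\ref{t:structure}.

Next, let $v = (0,3,-2)$ and $n_1 = (1,0,0)$, and let
\[
S = \langle n_1, \; n_1 + (V-1)v, \; n_1 + Vv, \; (0,1,0), \; (0,0,1) \rangle \subseteq G = \ZZ^3.
\]
The relation $n_2 + 3n_4 = n_3 + 2n_5$ shows $d = 1$. The convex hull is the tetrahedron with vertices $n_1, n_3, n_4, n_5$, whose volume is $V$. Let $n = (N, 3NV, 0)$. A factorization $x$ of $n$ is determined by $x_2$ and $x_3$, which are subject only to $x_2 + x_3 \le N$, and its length is $N + 3NV - (V-1)x_2 - Vx_3$. Therefore
\[
\MaxL(n) - \Len(n) = \ZZ \cap \bigcup_{i=0}^N \, [i(V-1), \, iV].
\]
For large $N$, this set contains every integer in $[t, NV]$, but it omits $t - 1$. Thus $\Len(n) + p\ZZ = \ZZ$ for each $p \le V$, while $\MaxL(n) - (t-1) \notin \Len(n)$. So $t$ cannot be replaced by $t - 1$.
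\end{proof}

\begin{remark}\label{r:sumsets}
Taking $\deg e = 0$ in Proposition~\ref{p:lines} gives a statement about sumsets. Suppose $A \subseteq \ZZ^r$ is finite, $A - A$ generates $\ZZ^r$, and $\conv(A)$ has normalized volume $V$. Then the intersection of the $\ell$-fold sumset of $A$ with any lattice line is periodic with period at most $V$, except at fewer than $(V-1)(V-2)$ lattice steps from its two ends. Unlike the structure theorems in~\cite{nathanson,gsw,gsmw}, this holds for every $\ell$.
\end{remark}

\begin{remark}\label{r:transfer}
Transfer homomorphisms preserve length sets, so Theorem~\ref{t:structure} gives explicit constants for every monoid that admits one onto a finitely generated monoid. This includes Krull monoids with finite class group~\cite[Section~3.4]{nonuniq}. For that subfamily $V$ is usually very large, and we make no claim of optimality.
\end{remark}

In both families in Proposition~\ref{p:sharp}, the convex hull of the generators is a simplex. Moreover, the period constructed in Proposition~\ref{p:lines} divides the volume of a single simplex. This suggests the following question.

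\begin{question}\label{q:simplex}
Does Theorem~\ref{t:structure} remain true if $V$ is replaced by the largest volume of a simplex spanned by generators of $S$?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
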